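\documentclass[notitlepage,12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\begin{document}

\title{Traveling and standing waves in rings of oscillators by shooting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Garc\'{\i}a-Azpeitia's theorem on global branches of
traveling and standing waves in a ring of oscillators. Each wave is reversible
about two instants, so it is a zero of a finite-dimensional shooting map. One
integration by parts and one Brouwer degree then produce the branch. The
companion theorem on Newton's cradle is derived from the Borsuk--Ulam theorem.
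No bifurcation theorem is quoted in either proof.
\end{abstract}

Pendula joined by torsion springs and the colliding beads of Newton's cradle
are two examples of identical oscillators that act on their nearest neighbors.
When $n$ of them are arranged in a ring, their positions obey
\begin{equation}
-\ddot q_j=U'(q_j)+W'(q_j-q_{j-1})-W'(q_{j+1}-q_j),\qquad q_{j+n}=q_j.
\label{ring}
\end{equation}
In both examples $U(s)=\omega^2(1-\cos s)$. The springs have $W(s)=s^2/2$, and
the beads have the Hertz potential $W(s)=\frac25\max(-s,0)^{5/2}$. If
$U'(a)=0$, then $q_j=a$ is an equilibrium, with linear frequencies given by
\begin{equation}
\nu_k^2=U''(a)+4W''(0)\sin^2(k\pi/n),\qquad 0\le k\le n/2. \label{freq}
\end{equation}

The local theory of the waves near such an equilibrium is found in
\cite{GV,GS,MRS}, and the global theory of bifurcating branches begins with
\cite{Ra,AY}. Garc\'{\i}a-Azpeitia \cite{GA} obtained three global branches of
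(\ref{ring}) from each non-resonant double frequency. His proof makes a global
Lyapunov--Schmidt reduction to a number of Fourier modes that grows with the
region considered, classifies the maximal isotropy groups, and then invokes a
global bifurcation theorem. As he points out, the reduction can be traded for
the Leray--Schauder degree. Later work on systems with dihedral symmetry uses
equivariant degrees in function spaces \cite{BHK,Gh}.

We prove the main theorem of \cite{GA} in the following form. As in that paper,
the ring must have a mirror symmetry, which is condition (R) below. It is taken
there to hold automatically. Section 3.2 shows that it does not, and that the
theorem is false without it.

\emph{Theorem \ref{main}.} Suppose that $W''(0)\ne0$ and that no $\nu_i$
vanishes. From each $\nu_k>0$ with $0<k<n/2$ there emanate a global branch of
traveling waves and two global branches of standing waves; for $k=0,n/2$ there
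is one branch. Each is unbounded in Sobolev norm or in period, or reaches another
bifurcation point. If $\nu_k$ is non-resonant, then near the equilibrium each
branch has exactly the symmetries of the corresponding linear wave, and the
branches are distinct.

The proof works with initial conditions instead of functions. A single shooting
map, in at most $n$ variables and the frequency, describes the whole branch.
This removes the Lyapunov--Schmidt reduction without bringing in a degree in
infinite dimensions. No classification of subgroups is needed, and the three
kinds of waves are treated at once. Beyond elementary analysis and ordinary
differential equations, we use only the basic properties of the Brouwer degree
and a separation lemma of point-set topology.

The ingredients are classical, and our contribution is their combination.
Reversible orbits are treated as solutions of two-point problems in
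\cite{De,MFGV}, and are continued globally in \cite{FH,LO}. The transversality
condition checked in Section 1.3 is that of Crandall and Rabinowitz \cite{CR}.
The degree argument is a version of Ize's proof of the Rabinowitz alternative by
a complementing function \cite{Iz,Ni}. The idea of passing to the highest
frequency at a resonance also appears in \cite{GA}.

The second theorem of \cite{GA} concerns Newton's cradle, where all the
frequencies coincide. It is independent of the first.

\emph{Theorem \ref{cradle}.} Suppose that $W''(0)=0$ and $U''(a)=\omega^2>0$.
For each of the two kinds of standing waves, either such waves accumulate at the
equilibrium with frequency exactly $\omega$, or at least $n/2-1$ pairs of them
bifurcate, counting both sides of $\omega$.

In \cite{GA} this is deduced from the theorem of Fadell and Rabinowitz
\cite{FR}, which rests on an index theory and a minimax construction; see
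\cite{Lu} for a recent account. We apply the Borsuk--Ulam theorem directly to
the intersection of two basins of attraction. The covering step goes back to
Lusternik and Schnirelmann, and boundaries of basins are used to find critical
points in \cite{LS}.

Section 1 constructs the shooting map and studies its derivative. Sections 2.1
and 2.2 prove the two theorems. Section 3 spells out the symmetries and explains
condition (R), and Section 4 returns to the examples.

\section{Setting of the problem}

Let $U,W\in C^2(\R)$ and $U'(a)=0$. The substitution $q_j(t)=a+x_j(\nu t)$, with
$\nu>0$, turns (\ref{ring}) into
\begin{equation}
\nu^2\ddot x+\nabla V(x)=0,\qquad
V(x)=\sum_{j=1}^n\big[U(a+x_j)+W(x_j-x_{j-1})\big]. \label{eq}
\end{equation}
We add a constant so that $V(0)=0$. The potential is invariant under the shift
$(\sigma x)_j=x_{j+1}$. Throughout, we assume that for a fixed sign
$\varepsilon=\pm1$,
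\begin{equation}
V\text{ is invariant under the reflection }(\kappa x)_j=\varepsilon x_{-j}.
\tag{R}
\end{equation}
This holds with $\varepsilon=1$ if $W$ is even, and with $\varepsilon=-1$ if
$U(a+\cdot)$ is even. The setting of \cite{GA} is $\varepsilon=1$.

Let $D_n$ be the group of orthogonal matrices generated by $\sigma$ and
$\kappa$, and let $O(2)$ be the group of maps $g(t)=\varphi\pm t$ of
$\R/2\pi\mathbb Z$. The product $D_n\times O(2)$ acts on $2\pi$-periodic
functions, and $(\gamma,g)$ fixes $x$ when $x(g(t))=\gamma x(t)$ for all $t$.
We call a subgroup $H$ \emph{reversing} if it is finite and contains an element
with $g(t)=\varphi-t$. An \emph{$H$-solution} is a $2\pi$-periodic solution
fixed by $H$.

\begin{definition}
Let $Z_H$ be the closure, in $H^2_{2\pi}\times(0,\infty)$, of the set of
nonconstant $H$-solutions $(x,\nu)$ of (\ref{eq}). The constant solutions in
$Z_H$ are its bifurcation points. The branch emanating from a bifurcation point
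is its connected component in $Z_H$. The branch is global if $\|x\|_{H^2}$ or
the period $2\pi/\nu$ is unbounded on it, or if it contains another bifurcation
point.
\end{definition}

\subsection{Linear waves}

The linearization of (\ref{eq}) at $0$ is
\begin{equation}
\nu^2\ddot y+Ay=0,\qquad A=D^2V(0)=U''(a)I+W''(0)(2I-\sigma-\sigma^{-1}).
\label{lin}
\end{equation}
Put $\zeta=2\pi/n$. The space $\R^n$ is the orthogonal sum of the subspaces
\[
X_k=\operatorname{span}\{(\cos jk\zeta)_j,\ (\sin jk\zeta)_j\},\qquad
0\le k\le n/2,
\]
and $A=\nu_k^2I$ on $X_k$. When $X_k$ is a plane, $\sigma$ acts on it as a
rotation and $\kappa$ as a reflection. The spaces
\[
Y_{k,l}=X_k\cos lt+X_k\sin lt,\qquad l\ge0,
\]
are invariant under $D_n\times O(2)$. The $2\pi$-periodic solutions of
(\ref{lin}) form the sum of those $Y_{k,l}$ for which $l^2\nu^2=\nu_k^2$.

\begin{definition}
\label{waves}Let $0<k<n/2$ and $\bar n=n/\gcd(k,n)$. The groups $T_k$, $S_k$ and
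$\widetilde S_k$ are the isotropy groups of the following waves $u\in Y_{k,1}$:
\[
\begin{array}{lll}
T_k: & u_j=\cos(t+jk\zeta), & \\
S_k: & u_j=\cos(jk\zeta)\cos t, & \\
\widetilde S_k: & u_j=\sin(jk\zeta)\sin t & \text{if $\bar n$ is odd},\\
 & u_j=\cos(jk\zeta+\pi/\bar n)\cos t & \text{if $\bar n$ is even}.
\end{array}
\]
For $k=0$ and $k=n/2$ only $T_k$ is considered, with the same formula.
\end{definition}

These are the groups of \cite{GA}, up to the choice of origin for $j$ and $t$
(Section 3.1). We need only the following facts about them.

\begin{proposition}
\label{groups}Each of these groups $H$ is reversing, and its fixed subspace in
any $Y_{i,l}$ with $l\ge1$ has dimension at most one.
\end{proposition}

\begin{proof}
Since $u$ has least period $2\pi$, each $\gamma\in D_n$ occurs in at most two
elements of $H$. So $H$ is finite. Let $x\in Y_{i,l}$ be fixed by $H$. We use
repeatedly that the eigenspaces of a reflection of a plane are lines.

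The group $T_k$ contains $(\sigma,t+k\zeta)$, so $x$ is determined by $x_0$. It
also contains $(\kappa,\varphi-t)$, where $\varphi=0$ if $\varepsilon=1$ and
$\varphi=\pi$ if $\varepsilon=-1$. Hence $x_0(\varphi-t)=\varepsilon x_0(t)$,
which confines $x_0$ to a line in the span of $\cos lt$ and $\sin lt$.

The other groups contain $(I,-t)$ or $(I,\pi-t)$. This forces $x=c(t)b$, with
$b\in X_i$ and a prescribed function $c$ in that span. They also contain
$(R,t)$ or $(R,t+\pi)$ for a reflection $R\in D_n$. Indeed, the first two
profiles are even or odd in $j$, and the third is invariant under
$j\mapsto-m-j$, where $mk\zeta\equiv2\pi/\bar n$ modulo $2\pi$. Thus $b$ lies in
a prescribed eigenspace of $R$ in $X_i$, which has dimension at most one.
\end{proof}

\subsection{The shooting map}

Let $H$ be any reversing group. Its image in $O(2)$ is dihedral. After a change
of the origin of time, this image is generated by $-t$ and $2\tau-t$, where
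$\tau=\pi/p$ for an integer $p\ge1$. Choose elements $(R_0,-t)$ and
$(R_1,2\tau-t)$ of $H$. Together with the normal subgroup $\Gamma$ of elements
that leave time unchanged, they generate $H$.

Let $E\subset\R^n$ be the subspace fixed by $\Gamma$. It is preserved by
$\nabla V$, $R_0$ and $R_1$, and on it $R_0^2=R_1^2=(R_1R_0)^p=I$. Therefore the
$H$-solutions are exactly the solutions $x:\R\to E$ such that
\begin{equation}
x(-t)=R_0x(t),\qquad x(2\tau-t)=R_1x(t). \label{rev}
\end{equation}
Periodicity is automatic, because (\ref{rev}) gives $x(t+2\tau)=R_1R_0x(t)$.

Let $P_i^\pm=(I\pm R_i)/2$ be the orthogonal projections of $E$ onto the
eigenspaces of $R_i$. For $\xi\in E$, solve (\ref{eq}) with
\[
x(0)=P_0^+\xi,\qquad\dot x(0)=P_0^-\xi,
\]
and define
\begin{equation}
G(\xi,\nu)=P_1^-x(\tau)+P_1^+\dot x(\tau)\in E.
\end{equation}
The map $G$ is $C^1$ on the open set $\Omega\subset E\times(0,\infty)$ where $x$
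exists up to time $\tau$. It vanishes on the \emph{axis} $\{0\}\times(0,\infty)$.

\begin{proposition}
\label{shoot}The map $(\xi,\nu)\mapsto(x,\nu)$ is a homeomorphism from
$G^{-1}(0)$ onto the set of $H$-solutions in $H^2_{2\pi}\times(0,\infty)$.
\end{proposition}

\begin{proof}
If $x$ is a maximal solution in $E$, so are $R_0x(-t)$ and $R_1x(2\tau-t)$. By
uniqueness, the first equals $x$ precisely when the initial data have the form
above, with $\xi=x(0)+\dot x(0)$. The second then equals $x$ precisely when
$G(\xi,\nu)=0$. In that case the interval of existence is symmetric about both
$0$ and $\tau$, so it is $\R$. Thus the map is a bijection. It is continuous by
continuous dependence on $[0,2\pi]$ and by (\ref{eq}). Its inverse is continuous
because $H^2_{2\pi}$ embeds in $C^1$.
\end{proof}

\subsection{Linearization}

The derivative $L(\nu)=D_\xi G(0,\nu)$ is the shooting map of (\ref{lin}). It is
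smooth in $\nu$, and its kernel corresponds to the $H$-solutions of (\ref{lin}).
Let $\Delta(\nu)=\det L(\nu)$. We say that $\nu_*>0$ is \emph{simple for $H$} if
the $H$-solutions of (\ref{lin}) at $\nu=\nu_*$ are the multiples of one function
$v\ne0$, with $\ddot v=-l^2v$ for some $l\ge1$.

\begin{proposition}
\label{sign}If $\nu_*$ is simple for $H$, then $\Delta(\nu_*)=0$ and
$\Delta'(\nu_*)\ne0$.
\end{proposition}

\begin{proof}
The kernel of $L(\nu_*)$ is spanned by $\xi_1=v(0)+\dot v(0)$. Put
$e=v(\tau)-\dot v(\tau)$, and let $y$ be the solution of (\ref{lin}) determined
by $(\xi,\nu)$. As the eigenspaces of each $R_i$ are orthogonal, the Wronskian
$\dot y\cdot v-y\cdot\dot v$ vanishes at $t=0$ and equals $e\cdot L(\nu)\xi$ at
$t=\tau$. Integrating its derivative and using $Av=l^2\nu_*^2v$, we get
\[
e\cdot L(\nu)\xi=l^2\Big(1-\frac{\nu_*^2}{\nu^2}\Big)\int_0^\tau y\cdot v\,dt.
\]
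Hence the range of $L(\nu_*)$ is orthogonal to $e$, whereas
\[
e\cdot L'(\nu_*)\xi_1=\frac{2l^2}{\nu_*}\int_0^\tau|v|^2dt>0.
\]
Complete $\xi_1$ to a basis $\xi_1,\dots,\xi_d$ of $E$ with determinant one.
Then
\[
\Delta'(\nu_*)=\det\big(L'(\nu_*)\xi_1,L(\nu_*)\xi_2,\dots,L(\nu_*)\xi_d\big).
\]
The last $d-1$ columns are a basis of the range and the first is outside it, so
this determinant is not zero.
\end{proof}

\section{Main results: existence of the waves}

\subsection{Coupled pendula}

We use the following standard separation lemma (see \cite{Wh}): in a locally
compact metric space, every neighborhood of a compact connected component
contains a compact open set containing that component.

\begin{proposition}
\label{global}Let $A$ be invertible, let $H$ be reversing, and let $\nu_*$ be
simple for $H$. Then a global branch of $H$-solutions emanates from $(0,\nu_*)$.
\end{proposition}

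\begin{proof}
Identify $H$-solutions with zeros of $G$ by Proposition \ref{shoot}. The set
$Z=Z_H\cup\{(0,\nu_*)\}$ is closed in $\Omega$. Let $C$ be the component of
$(0,\nu_*)$ in $Z$. Suppose that the norm and the period are bounded on $C$, and
that $(0,\nu_*)$ is its only constant solution. It suffices to reach a
contradiction, for then $C$ is not a point and $(0,\nu_*)$ belongs to the closed
set $Z_H$.

\emph{The component is compact.} On $C$ we have a bound $|D^2V(x(t))|\le c$.
Multiplying (\ref{eq}) by $\ddot x$, integrating over a period and using
Wirtinger's inequality, we find
\[
\nu^2\int|\ddot x|^2=\int D^2V(x)\dot x\cdot\dot x\le c\int|\dot x|^2\le
c\int|\ddot x|^2.
\]
So $\nu^2\le c$ when $x$ is nonconstant, and on $C$ the frequency stays in a
compact subset of $(0,\infty)$. By the Arzel\`a--Ascoli theorem and (\ref{eq}),
$C$ is compact.

\emph{It can be isolated.} Let $Q$ consist of the nonzero constant $H$-solutions
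and the points $(0,\nu)\in Z$ with $\nu\ne\nu_*$. This set misses $C$. It is
closed in $\Omega$ for two reasons: $0$ is an isolated critical point of $V$;
and, by the implicit function theorem, $Z$ meets the axis only at zeros of
$\Delta$, among which $\nu_*$ is isolated. The separation lemma gives a compact
set $K$, open in $Z$, with $C\subset K\subset Z\setminus Q$. A sufficiently thin
open neighborhood $O$ of $K$ is bounded and satisfies
$\overline O\subset\Omega\setminus Q$ and $\overline O\cap Z=K$. Thus every zero
of $G$ in $\overline O$ lies in $K$ or on the axis, and $K$ meets the axis only
at $(0,\nu_*)$.

\emph{The degree.} By Proposition \ref{sign}, there is $\delta>0$ such that the
segment $\{0\}\times[\nu_*-\delta,\nu_*+\delta]$ lies in $O$ and the numbers
$\Delta(\nu_*\pm\delta)$ have opposite signs. Choose $M$ so large that
\[
h(\xi,\nu)=M|\xi|^2+\delta^2-(\nu-\nu_*)^2
\]
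is positive on $K$. The only zeros of $(G,h):\overline O\to E\times\R$ are then
the two points $(0,\nu_*\pm\delta)$. The Jacobians there are
$\mp2\delta\,\Delta(\nu_*\pm\delta)$, which have the same sign. Hence the
Brouwer degree of $(G,h)$ on $O$ is $2$ or $-2$.

On the other hand, a zero of $G$ on $\partial O$ lies on the axis and outside
the segment, so $h<0$ there. Consequently $(G,h-s)$ has no zero on $\partial O$
for any $s\ge0$. For large $s$ it has no zero in $\overline O$. By homotopy
invariance the degree is $0$, a contradiction.
\end{proof}

A frequency $\nu_k>0$ is \emph{non-resonant} if $l^2\nu_k^2\ne\nu_i^2$ for all
$l\ge2$ and $0\le i\le n/2$.

\begin{theorem}
\label{main}Assume (R), $W''(0)\ne0$, and that $A$ is invertible. Let
$0\le k\le n/2$ satisfy $\nu_k>0$. Let $H$ be $T_k$, $S_k$ or $\widetilde S_k$,
and let $u$ be its wave in Definition \ref{waves}.
\begin{enumerate}
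\item[(i)] A global branch of $H$-solutions emanates from $(0,\nu_k)$.
\item[(ii)] If $\nu_k$ is non-resonant, the nonzero solutions on this branch near
$(0,\nu_k)$ have the form $x=ru+o(r)$, and their isotropy group is exactly $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
The numbers $\nu_i^2$ are distinct and nonzero. Suppose first that $\nu_k$ is
non-resonant. Then the $2\pi$-periodic solutions of (\ref{lin}) at $\nu=\nu_k$
form the space $Y_{k,1}$, and by Proposition \ref{groups} those fixed by $H$ are
the multiples of $u$. So $\nu_k$ is simple for $H$, and Proposition \ref{global}
gives (i).

As a zero of $G$ with $\xi\ne0$ tends to $(0,\nu_k)$, we have
$L(\nu_k)\xi=o(|\xi|)$. Therefore $\xi=r\xi_1+o(r)$, where
$\xi_1=u(0)+\dot u(0)$, and $x=ru+o(r)$. The $L^2$ projection of $x$ on
$Y_{k,1}$ is fixed by every symmetry of $x$. In particular it is fixed by $H$,
so it is a multiple of $u$, and this multiple is nonzero. Hence every symmetry
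of $x$ fixes $u$, which proves (ii).

If $\nu_k$ is resonant, take the largest $l$ for which some $Y_{i,l}$ contains a
nonzero $H$-solution $v$ of (\ref{lin}) at $\nu=\nu_k$. Adjoin the shift
$(I,t+2\pi/l)$ to $H$. This shift generates a finite normal subgroup of
$D_n\times O(2)$, so the resulting group $H'$ is reversing. Only harmonics
divisible by $l$ are fixed by $H'$. By the maximality of $l$ and Proposition
\ref{groups}, the $H'$-solutions of (\ref{lin}) at $\nu_k$ are the multiples of
$v$. Proposition \ref{global} applies to $H'$, and (i) follows from
$Z_{H'}\subset Z_H$.
\end{proof}

\begin{remark}
The non-resonance condition in \cite{GA} tests only $i>k$. This is equivalent to
ours when the frequencies increase with $i$, that is, when $W''(0)>0$, as the
proof there supposes. The conclusion of that proof is a global branch fixed by
$H$, and (i) provides it for either sign of $W''(0)$, with or without resonance.
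\end{remark}

\begin{remark}
If $V$ is $C^3$, the error in (ii) is $O(r^2)$. Write $\xi=r(\xi_1+\eta)$ with
$\eta\perp\xi_1$. Then $G=0$ gives $L(\nu)(\xi_1+\eta)=O(r)$. By the proof of
Proposition \ref{sign}, the left side has an invertible derivative in
$(\eta,\nu)$ at $(0,\nu_k)$. So $\eta$ and $\nu-\nu_k$ are $O(r)$, and
$x=ru+O(r^2)$.
\end{remark}

\subsection{Newton's cradle}

Now let $W''(0)=0$ and $U''(a)=\omega^2$ with $\omega>0$, so that $A=\omega^2I$.
Let $H$ be generated by two elements
\begin{equation}
(I,\varphi-t)\quad\text{and}\quad(R,t+\theta),\qquad
R=\kappa\sigma^s,\quad\theta\in\{0,\pi\}. \label{stand}
\end{equation}
The groups $S$ and $\widetilde S$ of \cite{GA} have this form. The first
harmonics fixed by $H$ make up the space
\[
N=\{b\cos(t-\varphi/2):Rb=(\cos\theta)b\}.
\]
Up to sign, $R$ exchanges at least $n/2-1$ pairs of coordinates, and each pair
contributes one dimension to each eigenspace of $R$. Hence $\dim N\ge n/2-1$.

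\begin{theorem}
\label{cradle}Assume (R), $W''(0)=0$ and $U''(a)=\omega^2>0$, and let $H$ be as in
(\ref{stand}). Suppose that $x=0$ is isolated among the $H$-solutions with
$\nu=\omega$. Then there are integers $d_\pm\ge0$ with
\[
d_-+d_+\ge\dim N\ge n/2-1
\]
and the following property. For $\nu$ near $\omega$ there are at least $d_-$
pairs $x(t),x(t+\pi)$ of nonconstant $H$-solutions if $\nu<\omega$, and at least
$d_+$ if $\nu>\omega$. These solutions tend to $0$ as $\nu\to\omega$.
\end{theorem}

\begin{proof}
We may assume $N\ne0$. We start, as in \cite{GA}, with the usual local
reduction. The map $f(x,\nu)=-\nu^2\ddot x-\nabla V(x)$ is $C^1$ between the
subspaces of $H^2_{2\pi}$ and $L^2_{2\pi}$ fixed by $H$. Its derivative at $x=0$
preserves $N$ and $N^\perp$, and for $\nu=\omega$ it is invertible on $N^\perp$.
So, for small $z\in N$ and $\nu$ near $\omega$, there is a unique small
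$x=x(z,\nu)\in z+N^\perp$ with $f(x,\nu)\in N$, and it is $C^1$ in $(z,\nu)$.
For this $x$ put
\[
\Phi_\nu(z)=\int_0^{2\pi}\Big(\frac{\nu^2}{2}|\dot x|^2-V(x)\Big)dt.
\]
Then $\nabla\Phi_\nu(z)=f(x,\nu)$ is $C^1$, and the critical points correspond
to the small $H$-solutions. Moreover $\Phi_\nu(0)=0$ and
$D^2\Phi_\nu(0)=(\nu^2-\omega^2)I$. By uniqueness, replacing $z$ by $-z$ shifts
$x$ by half a period, so $\Phi_\nu$ is even.

Choose a ball $B=\{|z|<3r\}$ such that $0$ is the only critical point of
$\Phi_\omega$ in $\overline B$. There are $c>0$ and an open interval
$J\ni\omega$ such that, for $\mu,\nu\in J$,
\[
|\nabla\Phi_\nu|\ge c\ \text{ on }\{r\le|z|\le2r\},\qquad
|\Phi_\nu-\Phi_\mu|<cr\ \text{ on }B.
\]
Let $m(\nu)$ be the number of pairs $\pm z$ of nonzero critical points of
$\Phi_\nu$ in $B$. By compactness these points tend to $0$ as $\nu\to\omega$.
It suffices to prove that
\begin{equation}
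m(\nu_-)+m(\nu_+)\ge\dim N\qquad\text{whenever }\nu_-<\omega<\nu_+\text{ in }J,
\label{count}
\end{equation}
for we can then take as $d_\pm$ the least values of $\min(m,\dim N)$ on the two
sides of $\omega$. We may assume that both terms in (\ref{count}) are finite.

\emph{Two basins.} The functions $F_\pm=\pm\Phi_{\nu_\pm}$ both have a
nondegenerate minimum at $0$, and $F_++F_-<cr$. Let $D_\pm$ be the basin of
attraction of $0$ for the flow of $-\nabla F_\pm$ in $B$. The set
$D=D_+\cap D_-$ is a symmetric open neighborhood of $0$. On $D$ both functions
are nonnegative, and therefore both are less than $cr$. Crossing the shell
$r\le|z|\le2r$ along either flow lowers the corresponding function by at least
$cr$. So both forward orbits of a point of $D$ stay in $\{|z|\le2r\}$. By
continuity the same is true for points of $\overline D$.

A point of $\partial D$ lies outside $D_+$ or outside $D_-$. Its orbit under the
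corresponding flow remains in a compact set and cannot accumulate at $0$. It
therefore accumulates at a nonzero critical point.

\emph{A covering.} For each $F\in\{F_+,F_-\}$, choose one point $w$ from each
pair of nonzero critical points of $F$ in $B$. Surround $w$ by a closed spherical
shell in $B$ that is free of critical points and separates $w$ from $-w$. An
orbit that crosses this shell lowers $F$ by at least a fixed positive amount.
Since $F(w)=F(-w)$, there is a small open ball $B_w$ about $w$ such that no
orbit of $-\nabla F$ meets both $B_w$ and $-B_w$. Let $A_w$ be the open set of
points whose forward orbit under $-\nabla F$ meets $B_w$. Then $A_w$ and $-A_w$
are disjoint, and the sets $\pm A_w$, taken for both functions, cover
$\partial D$. The odd continuous functions
\[
z\mapsto\operatorname{dist}(z,N\setminus A_w)-
\operatorname{dist}(-z,N\setminus A_w)
\]
thus have no common zero on $\partial D$, and there are $m(\nu_-)+m(\nu_+)$ of
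them. By the Borsuk--Ulam theorem, fewer than $\dim N$ odd continuous functions
always have a common zero on the boundary of a bounded symmetric open
neighborhood of $0$ in $N$. This proves (\ref{count}).
\end{proof}

\section{Description of the symmetries}

\subsection{Traveling and standing waves}

Write the elements of $Y_{k,1}$ as
$\operatorname{Re}[(z_1e^{ijk\zeta}+z_2e^{-ijk\zeta})e^{it}]$. The groups of
\cite{GA} are the isotropy groups of $(z_1,z_2)=(1,0)$, of $(1,1)$, and of
$(1,-1)$ or $(1,e^{2\pi i/\bar n})$ according as $\bar n$ is odd or even. These
points are multiples of the waves in Definition \ref{waves}, the last one after
a shift of $j$ and $t$.

Every symmetry of $u$ holds along the entire branch. For $\varepsilon=1$ one
reads off $x_{j+\bar n}=x_j$ and
\[
\begin{array}{lll}
T_k: & x_j(t)=x_{-j}(-t)=x_{j+1}(t-k\zeta), & \\
S_k: & x_j(t)=x_{-j}(t)=x_j(-t), & \\
\widetilde S_k: & x_j(t+\pi)=x_{-j}(t)=x_j(-t) & \text{if $\bar n$ is odd},\\
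 & x_j(t)=x_{-m-j}(t)=x_j(-t) & \text{if $\bar n$ is even},
\end{array}
\]
with $m$ as in the proof of Proposition \ref{groups}. For even $\bar n$, all
three waves also satisfy $x_{j+\bar n/2}(t)=x_j(t+\pi)$.

For $0<k<n/2$ no two of the groups are conjugate, so the solutions in Theorem
\ref{main}(ii) are geometrically distinct. Indeed, by Proposition \ref{groups}
a conjugation would carry one linear wave to a multiple of another. The standing
waves vanish at some instant, and the traveling wave never does. The two
standing waves have the same $L^2$ norm, but only the first has an oscillator of
amplitude one.

\subsection{The reflection}

Condition (R) cannot be omitted. Suppose that a solution satisfies
$x_{-j}=x_j$, and put $\psi(s)=W'(s)+W'(-s)$. Subtracting the equations for $j$
and $-j$ gives
\[
\psi(x_j-x_{j-1})=\psi(x_{j+1}-x_j).
\]
If $n$ is odd, then $x_{(n+1)/2}=x_{(n-1)/2}$, so all these values equal
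$\psi(0)$. For $W(s)=s^2/2+s^3/3$ we have $\psi(s)=2s^2$, and for the Hertz
potential $\psi(s)=-|s|^{3/2}$. In both cases all the $x_j$ must coincide.

Take this cubic $W$ with $n=3$, $U(s)=s^2/2$ and $a=0$. Then $\nu_0=1$, and
$\nu_1=2$ is non-resonant. Yet a solution with $x_{-j}=x_j$ satisfies
$\nu^2\ddot x+x=0$, which has no nonzero $2\pi$-periodic solution for $\nu$ near
$2$. So the branch $S_1$ with $\varepsilon=1$ does not exist.

\section{Applications}

\subsection{Pendula and Newton's cradle}

For the pendula, (R) holds with either sign at $a=0$ and at $a=\pi$. At $a=0$
the matrix $A$ is positive definite, and Theorem \ref{main} applies to every $k$.
At $a=\pi$ it applies when $2\sin(k\pi/n)>\omega$, provided that
$\omega\ne2\sin(i\pi/n)$ for all $i$.

The Hertz potential is $C^2$ with $W''(0)=0$, but it is not even. Since $U$ is
even, Theorem \ref{cradle} applies to the cradle at $a=0$ with $\varepsilon=-1$.
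This is the physical mirror image, which reverses both the order of the beads
and their displacements.

\subsection{FPU and Toda lattices}

Here $U=0$ and $W''(0)>0$. Condition (R) holds for every $W$ with
$\varepsilon=-1$, the usual reflection for these lattices \cite{Ri}. The kernel
of $A$ is $X_0$. The hyperplane $\sum_jx_j=0$ is preserved by $D_n$ and by
$\nabla V$, and $A$ is invertible on it. With this hyperplane in place of
$\R^n$, the proof of Theorem \ref{main} is unchanged and gives the global
branches for all $1\le k\le n/2$.

\end{document}
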